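\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hs}{\mathbb{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ov}{\overline}
\newcommand{\un}{\underline}

\begin{document}
\title{The superlinear Lazer--McKenna conjecture for general nonlinearities via a multi-bump minimax}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We count the solutions of the Ambrosetti--Prodi type problem
$$
\left\{\begin{array}{ll}
-\Delta u=g(u)-t\varphi_1+h(x), & \mbox{in }\Omega,\\
u=0, & \mbox{on }\partial\Omega,
\end{array}\right.
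$$
where $\Omega\subset\R^N$ is a bounded smooth domain, $N\ge2$, and $g(s)/s$ crosses all the eigenvalues of the Laplacian. Lazer and McKenna conjectured that the number of solutions is unbounded as $t\to+\infty$. We prove this for every convex subcritical $g$, and more generally under monotonicity conditions imposed only asymptotically. The proof is variational and requires no homogeneity, differentiability or nondegeneracy.
\end{abstract}

\section{Introduction}

The subject of this paper is the number of solutions, for large $t>0$, of
$$
\left\{\begin{array}{ll}
-\Delta u=g(u)-t\varphi_1+h(x), & \mbox{in }\Omega,\\
u=0, & \mbox{on }\partial\Omega.
\end{array}\right.
\eqno{(P_t)}
$$
Here $\Omega\subset\R^N$ is a bounded smooth domain, $N\ge2$, $h\in L^\infty(\Omega)$, and $\varphi_1>0$ is an eigenfunction for the first Dirichlet eigenvalue $\lambda_1$ of $-\Delta$. The function $g:\R\to\R$ is continuous, $G(s)=\int_0^sg$, and we assume:
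\begin{itemize}
\item[$(g1)$] $\lim_{s\to+\infty}g(s)/s=+\infty$ and $\lim_{s\to-\infty}g(s)/s=\nu\in[-\infty,\lambda_1)$. If $\nu=-\infty$, then $g$ is asymptotic at $-\infty$ to a convex function.
\item[$(g2)$] $g(s)\le Cs^p$ for $s\ge1$, with some $1<p<2^*-1$.
\item[$(g3)$] Either $g(s)/s$ is nondecreasing for large $s>0$, or else $\liminf_{s\to+\infty}sg(s)/G(s)>2$ and $G(\sqrt s)$ is asymptotic at $+\infty$ to a convex function.
\end{itemize}
For a stronger conclusion we shall add the condition
\begin{itemize}
\item[$(g4)$] $\limsup_{s\to+\infty}sg(s)/G(s)<2^*$.
\end{itemize}

\begin{definition}
By a solution of $(P_t)$ we mean a weak solution $u\in H^1_0(\Omega)\cap L^\infty(\Omega)$. Its energy is
$$
J_t(u)=\int_\Omega\Big(\frac12|\nabla u|^2-G(u)+(t\varphi_1-h)u\Big)dx .
$$
\end{definition}

Ambrosetti and Prodi \cite{AP} described the solutions of such problems when $g$ is convex and $g'$ crosses only $\lambda_1$. Lazer and McKenna \cite{LM} found that more solutions appear when more eigenvalues are crossed. They conjectured that crossing $n$ eigenvalues produces $2n$ solutions for large $t$. They also conjectured that the number of solutions is unbounded as $t\to+\infty$ if $g$ is superlinear at $+\infty$ and does not grow too fast. Dancer \cite{D} disproved the first statement. The second one is the superlinear Lazer--McKenna conjecture. For $N=1$ it can be studied by ODE methods, see \cite{RS}.

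In higher dimensions, Breuer, McKenna and Plum \cite{BMP} gave a computer-assisted proof of the existence of four solutions for $g(s)=s^2$ on a square. Dancer and Yan \cite{DY1,DY2,DY3} then proved the conjecture for
$$
g(s)=|s|^p\qquad\mbox{and}\qquad g(s)=\nu s+(s^+)^p ,
$$
by constructing solutions with many peaks. They also observed that the mountain pass solution concentrates near $\partial\Omega$. Dancer and Santra \cite{DS} allowed different powers at $+\infty$ and $-\infty$, and del Pino and Mu\~noz \cite{DM} treated $g(s)=e^s$ in the plane. Critical powers were considered in \cite{LYY,WY}. These works rely on a finite dimensional reduction, which needs a limit equation and a nondegenerate solution of it. We also mention Molle and Passaseo \cite{MP}, who obtained arbitrarily many solutions, by a variational construction of peaks, for piecewise linear $g$ with a large slope. To our knowledge, in general domains the conjecture has been proved only for model nonlinearities of these kinds, and it was open even for convex $g$.

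Our main result is the following.

\begin{theorem}\label{main}
Assume $(g1)$--$(g3)$. There exist an unbounded set $\cT\subset(0,+\infty)$ and numbers $e_t>0$ with the following property. Given $K\in\mathbb N$ and $\varepsilon\in(0,1/3)$, for all large $t\in\cT$ the problem $(P_t)$ has a negative solution $u_0$ and solutions $u_1,\dots,u_K\ge u_0$ such that
$$
|J_t(u_k)-J_t(u_0)-ke_t|\le\varepsilon e_t,\qquad k=1,\dots,K.
$$
If $(g4)$ holds as well, then $\cT$ contains a half-line.
\end{theorem}

\begin{corollary}\label{cor}
Let $\mathcal N(t)$ be the number of solutions of $(P_t)$. Under $(g1)$--$(g3)$ we have $\limsup_{t\to+\infty}\mathcal N(t)=+\infty$. Under $(g1)$--$(g4)$ we have $\lim_{t\to+\infty}\mathcal N(t)=+\infty$.
\end{corollary}

A convex $g$ with the two limits in $(g1)$ satisfies the rest of $(g1)$, and $(g3)$, automatically. So the conjecture holds for every convex $g$ satisfying $(g2)$. Conditions $(g1)$--$(g4)$ also hold for $g(s)=|s|\log s^2$. They hold for any continuous $g$ with $g(s)\sim s^p$ at $+\infty$ whose behavior at $-\infty$ is $\nu s+o(s)$, or $(1+o(1))|s|^r$ with any $r>1$, or $(1+o(1))e^{|s|}$. On the other hand, $(g3)$ and the last part of $(g1)$ do not appear in the original conjecture, and we do not treat nonlinearities which oscillate so much as to violate them.

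The starting point is the method used by Alves and Ji \cite{AJ}, after Ding and Tanaka \cite{DT}, for a logarithmic Schr\"odinger equation with a deepening potential well. One places $k$ bumps in disjoint regions and defines a minimax level with one amplitude parameter for each bump. This level is then compared, from above and from below, with a sum of one-bump levels, the lower bound coming from Miranda's theorem. No well is visible in $(P_t)$. However, if $u=u_0+v$, the superlinear term acts only where $v>|u_0|$, and $|u_0|\to+\infty$ in $\Omega$ as $t\to+\infty$. Thus $|u_0|$ is a deepening well whose bottom is $\partial\Omega$.

This bottom does not have $k$ components, so the bumps can slide and collide. We therefore add their positions to the parameters, as in the barycenter spaces of Bahri and Coron \cite{BC}, and replace Miranda's theorem by a degree modulo $2$. The second difficulty is that a general $g$ has no limit equation. We handle it by using convexity with respect to $u^2$, a device known from \cite{BBL}, in two ways. Superposing bumps in the form $(\sum w_i^2)^{1/2}$ makes the energy subadditive, even at collisions. The dual inequality, of the type used by Keller \cite{Ke}, combines with the IMS localization formula \cite{Si} to show that the energy of one full bump must gather near a boundary point. In Section 2 we study an auxiliary problem on the half-space and construct the minimax levels. Theorem \ref{main} is proved in Section 3.

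\medskip
\noindent\textbf{Notation.}
\begin{itemize}
\item $\Hs=\{(x',\xi)\in\R^{N-1}\times\R:\xi>0\}$. Both in $\Omega$ and in $\Hs$, $\xi$ is the distance to the boundary. $B_r(y)$ is the open ball of center $y$ and radius $r$.
\item $\|v\|^2=\int|\nabla v|^2$ and $v^\pm=\max\{\pm v,0\}$. For $D=\Omega$ or $\Hs$, $X(D)$ is the set of nonnegative functions in $H^1_0(D)$ with bounded support.
\item $2^*=2N/(N-2)$ if $N\ge3$, and $2^*=+\infty$ if $N=2$. We write $a\sim b$ if $a/b\to1$.
\item Constants $C$ do not depend on $t$, except in Lemma \ref{cerami}. Constants $C_N$ depend only on $N$.
\item After rescaling $t$, we assume $\max_{\partial\Omega}|\nabla\varphi_1|=1$. The function $\zeta\in H^1_0(\Omega)$ solves $-\Delta\zeta=1$. By Hopf's lemma, $\varphi_1$, $\zeta$ and $\xi$ are comparable in $\Omega$.
\end{itemize}

\section{An auxiliary problem on the half-space and a minimax level}

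Put $\mu=\lambda_1-\nu$ if $\nu>-\infty$, and $\mu=1$ otherwise. We approximate $g(s)-\lambda_1s$ by
$$
g_0(s)=\gamma(-s)\ \mbox{ for } s\le0,\qquad g_0(s)=s\beta(s)\ \mbox{ for } s\ge0,
$$
where $\gamma$ and $\beta$ are chosen as follows.

If $\nu>-\infty$, let $\gamma(a)=\mu a$. If $\nu=-\infty$, take a convex $\tilde\gamma$ with $\tilde\gamma(a)\sim g(-a)$ and let $\gamma(a)=\max\{a,\tilde\gamma(a)-\tilde\gamma(0)\}$; then $\gamma(a)/a\to+\infty$. In both cases $\gamma$ is convex, $\gamma(0)=0$ and $\gamma'\ge\mu$.

Either alternative in $(g3)$ provides a convex $\Psi$ on $[0,+\infty)$ with $\Psi(s^2)\sim G(s)$. After a bounded modification, $\Psi\in C^1$. Let $\beta(s)=\max\{\mu,2\Psi'(s^2)\}$ and $G_0(s)=\int_0^sg_0$. Then $\beta$ is continuous and nondecreasing, $G_0\sim G$ at $+\infty$, and
\begin{equation}\label{G0}
2G_0(s)\le s^2\beta(s)\le G_0(2s),\qquad s\ge0 .
\end{equation}
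Hence $\beta(s)\to+\infty$, and $\beta(s)\le Cs^{p-1}$ for $s\ge1$.

For each $\eta>0$ there is $C_\eta$ such that, for a.e.\ $x\in\Omega$,
\begin{equation}\label{approx}
\Big|\int_{s_1}^{s_2}\big(g(s)-\lambda_1s+h(x)-g_0(s)\big)ds\Big|\le\int_{s_1}^{s_2}(\eta g_0(s)+C_\eta)\,ds\qquad(s_1\le0,\ s_1\le s_2).
\end{equation}
Indeed, for $s\le0$ the inequality holds between the integrands, and on $[0,s_2]$ it follows from $G_0\sim G$.

Fix $q_0\in(p+1,2^*)$, larger than the $\limsup$ in $(g4)$ if that condition is assumed. For a fixed $C_0\ge1$, call $b\ge1$ \emph{regular} if
\begin{equation}\label{regular}
\beta(s)\le C_0\,\beta(b)(s/b)^{q_0-2}\qquad\mbox{for all } s\ge b .
\end{equation}
There are arbitrarily large regular numbers, namely the maximum points of $\beta(s)s^{2-q_0}$ on the half-lines $[n,+\infty)$. Under $(g4)$, $G(s)s^{-q_0}$ is eventually decreasing, and by \eqref{G0} we can choose $C_0$ so that every $b\ge1$ is regular.

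\subsection{The auxiliary problem}

For $a,v\ge0$ define
$$
f(a,v)=g_0(v-a)-\gamma(a),\qquad F(a,v)=\int_0^vf(a,s)\,ds,\qquad \Phi(a,v)=\frac12f(a,v)v-F(a,v).
$$
By the convexity of $\gamma$, the functions $f$ and $F$ are nonincreasing in $a$, and
\begin{equation}\label{fbounds}
f(a,v)\le-\mu v\ \mbox{ if } v\le a,\qquad g_0((v-a)^+)-\gamma(a)\le f(a,v),\qquad f(a,v)\le g_0(v)-\gamma(a)\ \mbox{ if } v\ge a .
\end{equation}

\begin{lemma}\label{convex}
For $a\ge0$, $v>0$ and $w\ge0$,
\begin{equation}\label{tangent}
F(a,w)\ge\frac{f(a,v)}{2v}\,w^2-\Phi(a,v),\qquad F\big(a,\sqrt{v^2+w^2}\big)\ge F(a,v)+F(a,w).
\end{equation}
The function $\Phi(a,\cdot)$ is nonnegative and nondecreasing. If $a>0$, it is strictly increasing on the set where it is positive.
\end{lemma}

\begin{proof}
On $[0,a]$ the function $f(a,v)=\gamma(a-v)-\gamma(a)$ is convex and vanishes at $0$. For $v\ge a$ the quotient $f(a,v)/v=\beta(v-a)(1-a/v)-\gamma(a)/v$ is nondecreasing, and strictly so if $a>0$. Hence $f(a,v)/v$ is nondecreasing on $(0,+\infty)$. Thus $s\mapsto F(a,\sqrt s)$ is convex and vanishes at $0$, which gives \eqref{tangent}. Next,
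$$
\Phi(a,v)=\int_0^v\Big(\frac{f(a,v)}v-\frac{f(a,s)}s\Big)s\,ds
$$
is nonnegative and nondecreasing. Suppose that $a>0$ and $\Phi(a,v_1)=\Phi(a,v_2)$ with $0<v_1<v_2$. Then $f(a,s)/s$ is constant on $[v_1,v_2]$, so $v_2\le a$. By convexity it is constant on $(0,v_2]$, and so $\Phi(a,v_2)=0$.
\end{proof}

Let $D=\Omega$ or $\Hs$. Given $\theta,\alpha>0$, $c\ge0$ and a continuous function $a\ge0$ on $\ov D$, we consider on $X(D)$
\begin{equation}\label{I}
I(v)=\int_D\Big(\frac\theta2|\nabla v|^2-\frac c2v^2-\alpha F(a,v)\Big)dx,
\end{equation}
together with
$$
n(v)=\int_D\big(\theta|\nabla v|^2-cv^2-\alpha f(a,v)v\big)dx,\qquad \rho_v=\alpha\Phi(a,v),\qquad M(v)=\sup_{s\ge0}I(sv).
$$
Since $\beta\to+\infty$, we have $I(sv)\to-\infty$ as $s\to+\infty$ if $v\ne0$. By the definitions and \eqref{tangent},
\begin{equation}\label{basic}
I(v)=\frac12n(v)+\int_D\rho_v,\qquad\mbox{and}\qquad M(v)\le\int_D\rho_v\ \mbox{ whenever } n(v)\le0 .
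\end{equation}

The next lemma compares functionals centered at different functions.

\begin{lemma}\label{transfer}
For $i=1,2$, let $g_i\in C(\R)$ have subcritical growth at $+\infty$, and let $U_i\in C^1(\ov D)$ with $\Delta U_i\in L^\infty_{\rm loc}(\ov D)$. Put
$$
I_i(v)=\int_D\Big(\frac12|\nabla v|^2-\int_0^v\big(g_i(U_i+s)-g_i(U_i)\big)ds\Big)dx,\qquad \hat g_i(x,s)=g_i(s)-g_i(U_i)-\Delta U_i .
$$
Suppose that $\omega=U_2-U_1\ge0$ and that $\int_{U_2(x)}^s(\hat g_2-\hat g_1)(x,\sigma)\,d\sigma\ge0$ for $s\ge U_2(x)$. Then
$$
I_1(v)\ge I_1(\min\{v,\omega\})+I_2((v-\omega)^+),\qquad v\in X(D).
$$
\end{lemma}

\begin{proof}
Let $w=(v-\omega)^+$, so that $v=\min\{v,\omega\}+w$. The cross term in the Dirichlet integral is $\int\nabla\omega\cdot\nabla w=-\int w\Delta\omega$. Therefore
$$
I_1(v)-I_1(\min\{v,\omega\})=\int_D\Big(\frac12|\nabla w|^2-\int_0^w\big(\hat g_1(x,U_2+s)+\Delta U_2\big)ds\Big)dx .
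$$
Replacing $\hat g_1$ by $\hat g_2$ does not increase the right-hand side, and turns it into $I_2(w)$.
\end{proof}

Near the boundary, $|u_0|$ will be modelled on the solution $A=A_t$ of
\begin{equation}\label{ode}
-A''+\gamma(A)=t\xi\ \mbox{ in }(0,+\infty),\qquad A(0)=0,\qquad 0\le A\le\gamma^{-1}(t\xi).
\end{equation}
It exists because $0$ is a subsolution and the concave function $\gamma^{-1}(t\xi)$ is a supersolution. Since $\gamma'\ge\mu$, the comparison principle holds among nonnegative functions of at most linear growth, and $A$ is unique. If $\nu>-\infty$, then $A=t\xi/\mu$.

\begin{lemma}\label{profile}
The function $A$ is concave, nondecreasing and positive on $(0,+\infty)$, and:
\begin{itemize}
\item[(i)] $A_t\le A_{\lambda t}\le\lambda A_t$ and $A_t(\lambda\xi)\le A_{\lambda^3t}(\xi)$ for $\lambda\ge1$;
\item[(ii)] $A'(0)\le A(\xi)/\xi+t\xi^2$ for all $\xi>0$;
\item[(iii)] as $t\to+\infty$, $\sup|A''|=o(t)$, $A(\xi)\to+\infty$ for each $\xi>0$, and $A'(0)\to+\infty$. If $\nu=-\infty$, also $A'(0)=o(t)$.
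\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{ode}, $Y=-A''$ satisfies $0\le Y\le t\xi$. This gives the first assertion and (ii). Part (i) follows by comparison, using $\gamma(\lambda a)\ge\lambda\gamma(a)$.

Part (iii) is clear if $\nu>-\infty$. Otherwise $\gamma^{-1}(s)=o(s)$, so (ii) with $\xi$ small gives $A'(0)=o(t)$. Since $\gamma(A)$ is nondecreasing, $Y(\xi)\ge Y(\xi_1)-t(\xi_1-\xi)$ for $\xi\le\xi_1$. Hence $Y(\xi_1)^2/(2t)\le\int_0^\infty Y\le A'(0)$, and $\sup Y=o(t)$. Finally $\gamma(A(\xi))=t\xi-o(t)\to+\infty$, and $A'(0)\ge A(1)$.
\end{proof}

For $\theta,\sigma>0$, the auxiliary problem is $-\theta\Delta v=f(A_t(\sigma\xi),v)$ in $\Hs$, with $v=0$ on $\partial\Hs$. We shall not solve it; we need only its energy level. Let $I_{\theta,\sigma}$ and $M_{\theta,\sigma}$ correspond to \eqref{I} with $D=\Hs$, $c=0$, $\alpha=1$ and $a=A_t(\sigma\xi)$, and set
$$
E(\theta,\sigma)=\inf_{v\in X(\Hs)\setminus\{0\}}M_{\theta,\sigma}(v),\qquad e_t=E(1,1).
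$$

\subsection{The level $e_t$}

\begin{lemma}\label{robust}
For all $t,\theta,\sigma>0$,
$$
\theta^{N/2}\min\{1,\theta^3\sigma^6\}\,e_t\le E(\theta,\sigma)\le\theta^{N/2}\max\{1,\theta^3\sigma^6\}\,e_t .
$$
\end{lemma}

\begin{proof}
We first show that $e_{\lambda t}\le\lambda^2e_t$ for $\lambda\ge1$. Let $I,M$ be associated with $A_t$, and $I^*,n^*,\rho^*$ with $A_{\lambda t}$, for $\theta=\sigma=1$. Apply Lemma \ref{transfer} with
$$
g_1=g_0,\quad U_1=-A_t,\qquad g_2(s)=g_0(\lambda s)/\lambda,\quad U_2=-A_{\lambda t}/\lambda .
$$
Here $\hat g_i=g_i(s)-t\xi$, $g_2\ge g_1$ and $0\le\omega\le A_t$. By \eqref{fbounds}, $I(\min\{v,\omega\})\ge0$. Hence, for $v\in X(\Hs)\setminus\{0\}$, the path $w_s=\lambda(sv-\omega)^+$ satisfies $I^*(w_s)\le\lambda^2I(sv)$.

For large $s$ we get $I^*(w_s)<0$, and so $n^*(w_s)<0$. Let $s_1=\inf\{s\ge0:n^*(w_s)<0\}$. Then $n^*(w_{s_1})=0$. Applying \eqref{basic} along a sequence $s\to s_1$ with $n^*(w_s)<0$, we find
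$$
e_{\lambda t}\le\int\rho^*_{w_{s_1}}=I^*(w_{s_1})\le\lambda^2M(v).
$$
This proves the claim.

The level is nondecreasing with respect to $a$. So Lemma \ref{profile}(i) gives $e_t\le E(1,\sigma)\le e_{\sigma^3t}\le\sigma^6e_t$ if $\sigma\ge1$, and $e_t\ge E(1,\sigma)\ge e_{\sigma^3t}\ge\sigma^6e_t$ if $\sigma\le1$. Finally, a dilation shows that $E(\theta,\sigma)=\theta^{N/2}E(1,\sigma\sqrt\theta)$.
\end{proof}

We now define $\cT$. Let $s_t>0$ solve $g_0(s_t)=t$, and put
$$
\ell_t=\max\{A_t(1),s_t\},\qquad \kappa=\frac1{10(q_0-1)} .
$$
Define $b_t$ by $b_t\,\beta(b_t)^\kappa=\ell_t$, and write $\beta_t=\beta(b_t)$. By Lemma \ref{profile}(i), $b_t$ is continuous and nondecreasing in $t$, and it tends to $+\infty$. Hence
$$
\cT=\{t:\ b_t\mbox{ is regular}\}
$$
is unbounded, and it contains a half-line under $(g4)$. From now on $t\in\cT$ is large.

Take $q=2^*$ if $N\ge3$, and any finite $q>q_0+1/\kappa$ if $N=2$. Put $\Lambda_t=\beta_t^{1-\kappa(q-q_0)}b_t^{2-q}$. The next lemma says that bumps located away from the boundary cost much more than $e_t$.

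\begin{lemma}\label{interior}
(a) For large $t\in\cT$ we have $e_t>0$, and $e_t=o\big(\Lambda_t^{-2/(q-2)}\big)$ as $t\to+\infty$ in $\cT$.

\noindent (b) For each $d\in(0,1]$ there is $C_d$ such that, for large $t\in\cT$,
$$
F(a,v)\le-\frac\mu2v^2+C_d\Lambda_tv^q\qquad\mbox{for all } a\ge A(d),\ v\ge0 .
$$
\end{lemma}

\begin{proof}
We omit the index $t$ in $b$ and $\ell$.

(a) Let $A(\xi_1)=1$, so that $\xi_1\to0$. By \eqref{fbounds}, $F(A,v)\le-\frac\mu2v^2+Cv^{q_0}$ for $\xi\ge\xi_1$, and $F(A,v)\le Cv^2+Cv^{q_0}$ for $\xi<\xi_1$. Hardy's inequality gives $\int_{\{\xi<\xi_1\}}v^2\le4\xi_1^2\|v\|^2$. Thus $I_{1,1}(v)\ge C^{-1}\|v\|_{H^1}^2-C\|v\|_{H^1}^{q_0}$ for large $t$, and $e_t>0$.

By \eqref{regular}, $t\le g_0(\ell)\le C_0b\beta_t^{11/10}$, and $A(1)\le\ell\le b\beta_t^{1/10}$. Lemma \ref{profile}(ii) with $\xi=\beta_t^{-1/3}$ yields $A'(0)\le Cb\beta_t^{13/30}$. Fix $\phi\in C_c^\infty(\Hs)$ with $0\le\phi\le1$ and $\|\phi\|^2<|\{\phi=1\}|$, and let $v(x)=b\phi(\beta_t^{1/2}x)$. On the support of $v$ we have $\xi\le C\beta_t^{-1/2}$. So, for large $t$,
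$$
A\le A'(0)\xi\le b,\qquad \gamma(A)\le t\xi\le b\beta_t
$$
there. By \eqref{fbounds}, $F(A,sv)\ge G_0((sv-b)^+)-b\beta_tsv$. Moreover $G_0((s-1)^+b)\ge\frac12\beta_tb^2(s^2-2s)$ for all $s\ge0$. Hence
$$
I_{1,1}(sv)\le b^2\beta_t^{-\frac{N-2}2}\Big(\frac{s^2}2\|\phi\|^2+s\int\phi-\frac{s^2-2s}2|\{\phi=1\}|\Big)\le Cb^2\beta_t^{-\frac{N-2}2}.
$$
This proves (a), because $2(1-\kappa(q-q_0))/(q-2)<(N-2)/2$ by the choice of $q$.

(b) Let $a\ge A(d)$. Then $a\ge dA(1)$ by concavity, and $\gamma(a)\ge td/2$ by Lemma \ref{profile}(iii). Suppose first that $v\le d\ell/4$. If $v\le a$, then $f(a,v)\le-\mu v$. If $v>a$, then necessarily $\ell=s_t$, so $g_0(v)\le td/4$ and
$$
f(a,v)\le g_0(v)-td/2\le-g_0(v)\le-\mu v .
$$
Suppose next that $v\ge d\ell/4$. Then $v\ge b$ for large $t$, and \eqref{regular} gives
$$
f(a,v)+\mu v\le2g_0(v)\le2C_0\beta_tb^{2-q_0}v^{q_0-1}\le C_d\,\beta_tb^{2-q_0}\ell^{q_0-q}v^{q-1}=C_d\Lambda_tv^{q-1}.
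$$
Integration in $v$ completes the proof.
\end{proof}

\begin{lemma}\label{local}
Given $\eta\in(0,1)$ and $r>0$, there is $d>0$ with the following property. Let $I$ be any functional of the form \eqref{I}, and let $v\in X(D)\setminus\{0\}$ satisfy $n(v)\le0$. Then there are a set $S\subset D$ and a function $w\in X(D)\setminus\{0\}$, vanishing outside $S$, such that
$$
\sup_{s\ge0}\Big(I(sw)-\frac{\eta\theta}2\|sw\|^2\Big)\le\int_S\rho_v .
$$
The set $S$ is either $\{\xi\ge d\}$, or $B_r(y)\cap D$ for some $y\in\partial D$.
\end{lemma}

\begin{proof}
Let $C_H$ be the constant in Hardy's inequality $\int_Dw^2/\xi^2\le C_H\|w\|^2$. Choose a locally finite family of smooth functions $\tilde\chi_j\ge0$, $j\ge1$, each supported in a ball of radius $r$ centered on $\partial D$, such that $\sum\tilde\chi_j^2=1$ and $\sum|\nabla\tilde\chi_j|^2\le C_r$ on $\{\xi\le r/4\}$.

For $0<d<d'\le r/4$, let $\varpi(\xi)$ equal $0$ for $\xi\le d$, equal $\pi/2$ for $\xi\ge d'$, and be affine in $\log\xi$ in between. Put $\chi_0=\sin\varpi$ and $\chi_j=\tilde\chi_j\cos\varpi$. If $d'$ and $d/d'$ are small, then
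$$
\sum_{j\ge0}\chi_j^2=1,\qquad \sum_{j\ge0}|\nabla\chi_j|^2\le\frac\eta{C_H\xi^2}.
$$
Set $V=c+\alpha f(a,v)/v$ on $\{v>0\}$. The IMS formula and Hardy's inequality give
$$
\sum_j\Big(\theta\|\chi_jv\|^2-\int V(\chi_jv)^2\Big)=n(v)+\theta\int v^2\sum_j|\nabla\chi_j|^2\le\eta\theta\sum_j\|\chi_jv\|^2 .
$$
Hence some $w=\chi_jv\neq0$ satisfies $(1-\eta)\theta\|w\|^2\le\int Vw^2$. By \eqref{tangent}, $\frac c2(sw)^2+\alpha F(a,sw)\ge\frac12V(sw)^2-\rho_v$ on $\{w>0\}$. The lemma follows by integration.
\end{proof}

From now on, $0<\eta<\min\{1/100,\mu/(2\lambda_1)\}$.

\begin{proposition}\label{bump}
Let $r>0$. For large $t\in\cT$ there is $w=w(|x'|,\xi)\in X(\Hs)\setminus\{0\}$, vanishing outside $\{|x'|\le r,\ \xi\le r\}$, such that $M_{1+2\eta,1+5\eta}(w)\le(1+C_N\eta)e_t$.
\end{proposition}

\begin{proof}
Let $\theta=(1+2\eta)/(1-\eta)$ and $\sigma=1+5\eta$. By Lemma \ref{robust} there is $v\ne0$ with $0<M_{\theta,\sigma}(v)\le(1+C_N\eta)e_t$. Multiplying $v$ by a constant, we may assume that $n(v)=0$ and $\int\rho_v=M_{\theta,\sigma}(v)$. Lemma \ref{local} provides $S$ and $w$ with $M_{1+2\eta,\sigma}(w)\le(1+C_N\eta)e_t$.

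If $S=\{\xi\ge d\}$, Lemma \ref{interior}(b) and the Sobolev inequality give $M_{1+2\eta,\sigma}(w)\ge C^{-1}\Lambda_t^{-2/(q-2)}$. This contradicts Lemma \ref{interior}(a) for large $t$. So $S$ is a half-ball. We now replace $w$ by its Steiner symmetrization in $x'$. This preserves $\int F(A(\sigma\xi),sw)$ for each $s$, and it does not increase $\|w\|$, by the P\'olya--Szeg\H{o} inequality.
\end{proof}

\subsection{Two comparison functionals on $\Omega$}

\begin{lemma}\label{barriers}
There are smooth functions $\un\psi\le\ov\psi$ on $\ov\Omega$, independent of $t$, positive in $\Omega$ and zero on $\partial\Omega$, such that
\begin{equation}\label{slopes}
|\nabla\un\psi|\ge(1-4\eta)|\nabla\varphi_1|,\qquad|\nabla\ov\psi|\le1+4\eta\qquad\mbox{on }\partial\Omega,
\end{equation}
and such that, for large $t$, the functions $\un a=A(\un\psi)$ and $\ov a=A(\ov\psi)$ satisfy
\begin{align}
-\Delta\un a-\lambda_1\un a+(1+\eta)\gamma(\un a)&\le t\varphi_1-C_\eta,\label{sub}\\
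-\Delta\ov a-\lambda_1\ov a+(1-\eta)\gamma(\ov a)&\ge t\varphi_1+C_\eta .\label{super}
\end{align}
\end{lemma}

\begin{proof}
If $\nu>-\infty$, then $A(\psi)=t\psi/\mu$. Take $\un\psi=(1-3\eta)\varphi_1-\epsilon\zeta$ and $\ov\psi=(1+3\eta)\varphi_1+\epsilon\zeta$, with $\epsilon>0$ small. Then the left-hand side of \eqref{sub} is at most $t\varphi_1-t\epsilon/\mu$, and that of \eqref{super} is at least $t\varphi_1+t\epsilon/\mu$.

Let $\nu=-\infty$. Near $\partial\Omega$ take
$$
\un\psi=(1-4\eta)\varphi_1+\xi^2,\qquad\ov\psi=(1+4\eta)\xi-L\xi^2,
$$
with $L$ large. Extend these functions to $\Omega$ so that $0<\un\psi\le(1-3\eta)\varphi_1$ and $\ov\psi\ge(1+3\eta)\varphi_1$. In a fixed thin collar of $\partial\Omega$ we have
$$
|\nabla\un\psi|\le1\le|\nabla\ov\psi|,\qquad\Delta\un\psi\ge1,\qquad\Delta\ov\psi\le-1 .
$$
For $a=A(\psi)$ and $\alpha=1\pm\eta$, equation \eqref{ode} gives
$$
-\Delta a-\lambda_1a+\alpha\gamma(a)=\alpha t\psi+|A''(\psi)|(|\nabla\psi|^2-\alpha)-A'(\psi)\Delta\psi-\lambda_1A(\psi).
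$$
By Lemma \ref{profile}(iii), $|A''|$, $A'$ and $A(\psi)/\psi$ are uniformly $o(t)$. This proves \eqref{sub} and \eqref{super} outside the collar.

Inside the collar, the left-hand side of \eqref{sub} is at most $t\varphi_1-\eta t\un\psi-A'(\un\psi)$, and that of \eqref{super} is at least $t\varphi_1+\eta t\ov\psi+A'(\ov\psi)$. Since $A'(\xi)\ge\max\{0,A'(0)-t\xi^2/2\}$,
$$
\inf_{\xi\ge0}\big(\eta t\xi+A'(\xi)\big)\ge\min\{A'(0),2\eta^2t\}\to+\infty .
$$
This completes the proof.
\end{proof}

By \eqref{approx}, $-\ov a\le-\un a$ are a subsolution and a supersolution of $(P_t)$. Hence $J_t$ attains its minimum on $\{u\in H^1_0(\Omega):-\ov a\le u\le-\un a\}$, and a minimizer $u_0$ solves $(P_t)$; see \cite[Theorem I.2.4]{St}. For $v\in H^1_0(\Omega)$ define
$$
\cI(v)=\int_\Omega\Big(\frac12|\nabla v|^2-\int_0^{v^+}\big(g(u_0+s)-g(u_0)\big)ds\Big)dx .
$$
Then $\cI\in C^1(H^1_0(\Omega),\R)$ and $\cI(v)\ge\cI(v^+)=J_t(u_0+v^+)-J_t(u_0)$.

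Let $\un I$ and $\ov I$ be the functionals \eqref{I} on $\Omega$ with $\theta=1$, $c=\lambda_1$, and respectively
$$
(\alpha,a)=(1+\eta,\un a),\qquad(\alpha,a)=(1-\eta,\ov a).
$$
From now on, $n$ and $\rho_v$ refer to $\un I$. Consider the continuous maps
$$
\ov T(w)=(w-\ov a-u_0)^+,\qquad\un T(v)=(v+\un a+u_0)^+ .
$$
They satisfy $\un T\,\ov T(w)=(w-\ov a+\un a)^+$.

\begin{proposition}\label{sandwich}
We have $\cI(\ov Tw)\le\ov I(w)$ for $w\in X(\Omega)$, and $\un I(\un Tv)\le\cI(v)$ for $v\in H^1_0(\Omega)$.
\end{proposition}

\begin{proof}
For the pair $(g,u_0)$ in Lemma \ref{transfer}, $\hat g=g(s)-t\varphi_1+h$.

First apply that lemma with $(g_1,U_1)=(\lambda_1s+(1-\eta)g_0,-\ov a)$ and $(g_2,U_2)=(g,u_0)$. Its hypothesis follows from \eqref{approx} and \eqref{super}. Here $\omega\le\ov a$, so $\ov I(\min\{w,\omega\})\ge0$ by \eqref{fbounds} and the Poincar\'e inequality. This gives the first inequality.

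Next apply it to $v^+$, with $(g_1,U_1)=(g,u_0)$ and $(g_2,U_2)=(\lambda_1s+(1+\eta)g_0,-\un a)$, using \eqref{approx} and \eqref{sub}. Now $\cI(\min\{v^+,\omega\})\ge0$ by the minimality of $u_0$. This gives the second inequality.
\end{proof}

\begin{proposition}\label{one}
There is $r_0=r_0(\eta)>0$ such that, given $K\in\mathbb N$ and $r\in(0,r_0]$, the following holds for large $t\in\cT$.
\begin{itemize}
\item[(a)] There is a continuous map $\partial\Omega\ni y\mapsto w_y\in X(\Omega)$ such that $w_y$ vanishes outside $B_{2r}(y)$,
$$
\sup_{s\ge0}\ov I(sw_y)\le(1+C_N\eta)e_t,
$$
and $\ov I(sw_y)\to-\infty$ as $s\to+\infty$, uniformly in $y$.
\item[(b)] If $v\in X(\Omega)\setminus\{0\}$, $n(v)\le0$ and $\int_\Omega\rho_v\le(K+1)e_t$, then there is $y\in\partial\Omega$ with
$$
\int_{B_r(y)\cap\Omega}\rho_v\ge(1-C_N\eta)|\nabla\varphi_1(y)|^6e_t .
$$
\end{itemize}
\end{proposition}

\begin{proof}
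Near $y\in\partial\Omega$, use Cartesian coordinates $(x',x_N)$ centered at $y$, with $x'$ tangential, in which $\Omega=\{x_N>\phi_y(x')\}$. The map $\Upsilon_y(x)=(x',x_N-\phi_y(x'))$ preserves volume, and on $B_{3r}(y)$ its differential is within $O(r)$ of the identity. If $\tilde\xi$ is its last component and $r_0$ is small, \eqref{slopes} gives
$$
\ov\psi\le(1+5\eta)\tilde\xi,\qquad\un\psi\ge(1-5\eta)|\nabla\varphi_1(y)|\,\tilde\xi\qquad\mbox{in }B_{3r}(y)\cap\Omega .
$$

(a) Let $w$ be given by Proposition \ref{bump}. Put $w_y=w\circ\Upsilon_y$ near $y$, and extend it by zero. Since $w$ is radial in $x'$, the function $w_y$ does not depend on the tangential frame, and it is continuous in $y$. As $F$ is nonincreasing in $a$, for small $r_0$ we have
$$
\ov I(sw_y)\le(1-\eta)I_{1+2\eta,1+5\eta}(sw),
$$
and (a) follows.

(b) Apply Lemma \ref{local} to $\un I$. Suppose that $S=\{\xi\ge d\}$. Then $\un a\ge A(d_1)$ on $S$, for some $d_1\in(0,1]$ independent of $t$. The quadratic form $(1-\eta)\|w\|^2-(\lambda_1-\mu)\int w^2$ is coercive, because $\eta<\mu/(2\lambda_1)$. So Lemma \ref{interior}(b) gives $\int_S\rho_v\ge C^{-1}\Lambda_t^{-2/(q-2)}$. For large $t$ this exceeds $(K+1)e_t$, a contradiction.

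Thus $S=B_r(y)\cap\Omega$, and $\int w^2\le Cr^2\|w\|^2$. Let $\tilde w=w\circ\Upsilon_y^{-1}$ and $\sigma=(1-5\eta)|\nabla\varphi_1(y)|$. For small $r_0$,
$$
\un I(sw)-\frac\eta2\|sw\|^2\ge(1+\eta)I_{1-3\eta,\sigma}(s\tilde w).
$$
Hence $\int_S\rho_v\ge E(1-3\eta,\sigma)$, and Lemma \ref{robust} completes the proof.
\end{proof}

\subsection{The Cerami condition}

\begin{lemma}\label{cerami}
For fixed $t$, every sequence $(v_j)$ such that $\cI(v_j)$ is bounded and $(1+\|v_j\|)\|\cI'(v_j)\|\to0$ has a convergent subsequence.
\end{lemma}

\begin{proof}
By $(g2)$ it suffices to show that $(v_j)$ is bounded. Write $\mathfrak f(x,v)=g(u_0+v^+)-g(u_0)$, and let $\mathfrak F$ be its primitive in $v$. Testing with $v_j^-$ gives $\|v_j^-\|\to0$. Since $\mathfrak f\ge2\lambda_1v^+-C$, testing with $\varphi_1$ gives $\int|\mathfrak f(x,v_j)|\varphi_1\le C$. Testing with $\zeta$ then gives $\int|v_j|\le C$.

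In the second alternative of $(g3)$, since $u_0\le0$, there is $\vartheta>2$ with $\mathfrak f(x,v)v\ge\vartheta\mathfrak F(x,v)-C(1+v^+)$. Hence $(\vartheta/2-1)\|v_j\|^2\le\vartheta\cI(v_j)-\cI'(v_j)v_j+C\le C$.

In the first alternative we argue in the spirit of \cite{J}. Choose $s_0>0$ so that $g(s)/s$ is positive and nondecreasing on $[s_0,+\infty)$. Let $\tilde g=g$ there, and $\tilde g(s)=g(s_0)s^+/s_0$ for $s\le s_0$. Let $\tilde\cI$ be the functional obtained by replacing $\mathfrak f$ with $\tilde g(u_0+v)$. This changes $\mathfrak f$ by a bounded function, so $\tilde\cI(v_j)$ and $\tilde\cI'(v_j)v_j$ are bounded. The quotient $\tilde g(u_0+v)/v$ is nondecreasing for $v>0$. As in \eqref{tangent}, it follows that
$$
\tilde\cI(sv_j)\le\tilde\cI(v_j)+\frac{s^2-1}2\,\tilde\cI'(v_j)v_j\le C,\qquad0\le s\le1 .
$$
If $\|v_j\|\to+\infty$ along a subsequence, then $\hat v_j=v_j/\|v_j\|\to0$ in $L^1$, hence in $L^{p+1}$. Therefore $\tilde\cI(R\hat v_j)\to R^2/2$ for each $R>0$, which is impossible when $R$ is large.
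\end{proof}

\subsection{A special minimax level}

Fix $K\in\mathbb N$ and $\varepsilon\in(0,1/3)$. We choose the remaining constants in the following order. First,
$$
\delta_0=\frac12\min_{\partial\Omega}|\nabla\varphi_1|^6,\qquad\delta=\frac{\min\{\varepsilon,\delta_0\}}{100K}.
$$
Then take $\eta$ so small that $(C_N+1)\eta\le\delta/2$, with $C_N$ as in Proposition \ref{one}.

Since $N\ge2$, we can pick distinct points $y_1^*,\dots,y_K^*\in\partial\Omega$ near a maximum point of $|\nabla\varphi_1|$ on $\partial\Omega$, and $R>0$, with the following properties. The balls $B_{4R}(y_i^*)$ are disjoint. Each $\partial\Omega\cap B_{4R}(y_i^*)$ is a graph over the tangent space at $y_i^*$. If $P_i$ is the orthogonal projection onto this space, then
$$
|\nabla\varphi_1(y)|^6\ge1-\eta,\qquad|P_i(y-y_i^*)|\ge\frac34|y-y_i^*|\qquad\mbox{for } y\in\partial\Omega\cap B_{4R}(y_i^*).
$$
Finally, let $r=\min\{r_0,R/200\}$, take $t\in\cT$ large, and write $e=e_t$. The bound in Proposition \ref{one}(a) is now at most $(1+\delta/2)e$. The bound in (b) is always at least $\delta_0e$, and it is at least $(1-\delta/2)e$ if $y$ lies in some $B_{4R}(y_i^*)$.

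Fix $k\in\{1,\dots,K\}$, and $s^*>0$ such that $\ov I(s^*w_y)\le-2Ke$ for all $y$. Put $Q=(\partial\Omega\times[0,s^*])^k$, and for $z=((y_1,s_1),\dots,(y_k,s_k))\in Q$ define
$$
W(z)=\Big(\sum_{i=1}^ks_i^2w_{y_i}^2\Big)^{1/2}.
$$
The map $W:Q\to X(\Omega)$ is continuous and invariant under permutations of the $k$ pairs. Let $Q_0\subset Q$ be the closed set where some $s_i\in\{0,s^*\}$, or $y_i=y_j$ for some $i\ne j$.

Since $|\nabla W|^2\le\sum s_i^2|\nabla w_{y_i}|^2$, the second inequality in \eqref{tangent} gives $\ov I(W(z))\le\sum\ov I(s_iw_{y_i})$. If $y_i=y_j$, two of the bumps merge into the single bump $(s_i^2+s_j^2)^{1/2}w_{y_i}$. Therefore
\begin{equation}\label{upper}
\ov I(W)\le k(1+\delta/2)e\ \mbox{ on } Q,\qquad\ov I(W)\le(k-1)(1+\delta/2)e\ \mbox{ on } Q_0 .
\end{equation}

Let $\Gamma$ be the class of continuous maps $H:[0,1]\times H^1_0(\Omega)\to H^1_0(\Omega)$ such that $H(0,v)=v$ and $\cI(H(\tau,v))\le\cI(v)$ for all $\tau$ and $v$. Our minimax level is
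$$
c_k=\inf_{H\in\Gamma}\ \max_{z\in Q}\ \cI\big(H(1,\ov TW(z))\big).
$$

To bound it from below, we measure the size and the position of the density $\rho_v$ near each $y_i^*$. Let $\vartheta_i(x)=\min\{1,(2-2|x-y_i^*|/R)^+\}$. For $v\in X(\Omega)$ put
$$
m_i(v)=\int_\Omega\vartheta_i\rho_v\,dx,\qquad Z_i(v)=\int_\Omega P_i(x-y_i^*)\,\vartheta_i\rho_v\,dx,
$$
and
$$
\Theta(v)=\big(n(v),\,m_2-m_1,\dots,m_k-m_1,\,Z_1,\dots,Z_k\big)\in\R^{Nk}.
$$
These maps are continuous. By \eqref{basic},
\begin{equation}\label{trivial}
\Theta(v)=0\quad\Longrightarrow\quad\un I(v)=\int_\Omega\rho_v\ge k\,m_1(v).
\end{equation}

\begin{lemma}\label{gap}
If $\Theta(v)=0$ and $\un I(v)\le k(1+\delta/2)e$, then $m_1(v)\ne(1-\delta)e$.
\end{lemma}

\begin{proof}
Suppose that $m_1=\dots=m_k=(1-\delta)e$. By \eqref{trivial},
$$
\int_\Omega\Big(1-\sum_{i=1}^k\vartheta_i\Big)\rho_v\le2K\delta e\le\frac{\delta_0e}{50}.
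$$
Let $y$ be given by Proposition \ref{one}(b), and let $B=B_r(y)\cap\Omega$. Since $\int_B\rho_v\ge\delta_0e$, some $\vartheta_i$ is at least $49/50$ at a point of $B$. As $\vartheta_i$ is $(2/R)$-Lipschitz, $\vartheta_i\ge19/20$ on $B$. In particular $y\in B_{4R}(y_i^*)$, and therefore $\int_B\rho_v\ge(1-\delta/2)e$.

If $\vartheta_i\equiv1$ on $B$, then $m_i\ge(1-\delta/2)e$, a contradiction. Otherwise $|y-y_i^*|\ge R/2-r$. Let $\mathbf e$ be the unit vector in the direction of $P_i(y-y_i^*)$. Then $P_i(x-y_i^*)\cdot\mathbf e\ge R/3$ on $B$. Moreover $\int_B\vartheta_i\rho_v\ge9e/10$, and hence $\int_{\Omega\setminus B}\vartheta_i\rho_v\le e/10$. Thus
$$
Z_i\cdot\mathbf e\ge\frac R3\cdot\frac{9e}{10}-R\cdot\frac e{10}>0,
$$
contrary to $Z_i=0$.
\end{proof}

The permutation group acts freely on $Q\setminus Q_0$. The quotient $\mathcal M$ is a manifold without boundary, of dimension $Nk$. Recall that a continuous map from an open subset of $\mathcal M$ to $\R^{Nk}$ with compact zero set has a degree modulo $2$. This degree vanishes if there are no zeros, and it is invariant under homotopies whose total zero set is compact.

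\begin{lemma}\label{degree}
Let $v_z=\un T\,\ov TW(z)$. The map $z\mapsto\Theta(v_z)$ has degree $1$ modulo $2$ on the open set $\{z\in\mathcal M:m_1(v_z)>(1-\delta)e\}$.
\end{lemma}

\begin{proof}
By Proposition \ref{sandwich}, $\un I(v_z)\le\ov I(W(z))$. So \eqref{upper}, \eqref{trivial} and Lemma \ref{gap} show that the zero set is compact.

At a zero all $m_i$ are positive, so each ball $B_R(y_i^*)$ meets the support of some $w_{y_j}$. We may therefore label the points so that $y_i\in B_{2R}(y_i^*)$. Then
$$
v_z=\sum_iv_i,\qquad v_i=(s_iw_{y_i}-\ov a+\un a)^+,
$$
where the $v_i$ have disjoint supports. Moreover $m_i$ and $Z_i$ depend only on $v_i$, and
\begin{equation}\label{bary}
|Z_i-m_iP_i(y_i-y_i^*)|\le2rm_i .
\end{equation}
Thus all zeros satisfy $|P_i(y_i-y_i^*)|\le2r$. By excision we may work in the chart
$$
y_i\in B_{2R}(y_i^*),\qquad|P_i(y_i-y_i^*)|<3r,\qquad0<s_i<s^* .
$$
On the closure of this chart $\vartheta_i=1$ on the support of $v_i$, so $m_i=\int\rho_{v_i}$. Also $n(v_z)=\sum n(v_i)$. We need two sign properties.
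\begin{itemize}
\item[(A)] If $0<m_i\le(1-\delta)e$, then $n(v_i)>0$. Otherwise Proposition \ref{one}(b), applied to $v_i$, would give $m_i\ge(1-\delta/2)e$.
\item[(B)] If $s_i=s^*$, then $n(v_i)<0$ and $n(v_z)<0$. Indeed, $\un I(v_i)\le\ov I(s^*w_{y_i})<0$ and $\un I(v_z)\le-2Ke+(k-1)(1+\delta/2)e<0$, and \eqref{basic} applies.
\end{itemize}

Deform each $Z_i$ linearly into $P_i(y_i-y_i^*)$. By \eqref{bary}, the zeros stay in $\{|P_i(y_i-y_i^*)|\le2r\}$. They do not reach $m_1=(1-\delta)e$, by (A). They do not reach $s_i=s^*$, by (B), nor $s_i=0$, where $m_i=0$. So the degree equals that of
$$
(s_1,\dots,s_k)\mapsto(n,\,m_2-m_1,\dots,m_k-m_1),\qquad\mbox{with } y_i=y_i^*\mbox{ fixed}.
$$
By Lemma \ref{convex}, $m_i$ is a continuous nondecreasing function of $s_i$, strictly increasing where it is positive. We may thus use $m_1,\dots,m_k$ as coordinates. The degree then reduces to that of $n$ along the arc
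$$
m_1=\dots=m_k=m,\qquad(1-\delta)e<m<\min_im_i(s^*).
$$
By (A) and (B) this arc is nonempty, $n>0$ at its left end, and $n<0$ at its right end. Hence the degree is $1$.
\end{proof}

\begin{proposition}\label{level}
We have $k(1-\delta)e\le c_k\le k(1+\delta)e$.
\end{proposition}

\begin{proof}
The upper bound follows from Proposition \ref{sandwich} and \eqref{upper}, by taking $H(\tau,v)=v$.

Suppose that some $H\in\Gamma$ satisfies $\cI(H(1,\ov TW(z)))<k(1-\delta)e$ for all $z\in Q$. Put $v_{\tau,z}=\un TH(\tau,\ov TW(z))$, and consider the compact set
$$
\mathcal Z=\{(\tau,z)\in[0,1]\times Q:\ \Theta(v_{\tau,z})=0,\ m_1(v_{\tau,z})\ge(1-\delta)e\}.
$$
By Proposition \ref{sandwich} and \eqref{trivial}, at every point of $\mathcal Z$,
$$
k(1-\delta)e\le\un I(v_{\tau,z})\le\cI(H(\tau,\ov TW(z)))\le\ov I(W(z)).
$$
Hence $\mathcal Z$ has no point with $\tau=1$. By \eqref{upper} and $K\delta\le1/100$, it has no point with $z\in Q_0$. By Lemma \ref{gap}, $m_1>(1-\delta)e$ on $\mathcal Z$.

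Therefore the degree modulo $2$ of $z\mapsto\Theta(v_{\tau,z})$ on $\{z\in\mathcal M:m_1(v_{\tau,z})>(1-\delta)e\}$ does not depend on $\tau$. It equals $0$ for $\tau=1$, and it equals $1$ for $\tau=0$ by Lemma \ref{degree}. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}

We use the deformation lemma under the Cerami condition \cite{BBF}, in the following form. Suppose that the $C^1$ functional $\cI$ has the property in Lemma \ref{cerami} and that $c$ is not a critical value. Then there are $\epsilon>0$ and $H\in\Gamma$ such that $H(1,\cdot)$ maps $\{\cI\le c+\epsilon\}$ into $\{\cI\le c-\epsilon\}$.

\begin{proof}[Proof of Theorem \ref{main}]
The set $\cT$ and the numbers $e_t$ were defined in Subsections 2.1 and 2.2, independently of $K$ and $\varepsilon$. We saw there that $\cT$ is unbounded, and that it contains a half-line under $(g4)$. Given $K$ and $\varepsilon$, choose the constants as in Subsection 2.5 and let $t\in\cT$ be large. The solution $u_0\le-\un a$ is negative in $\Omega$.

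The class $\Gamma$ is closed under concatenation of deformations. So the deformation lemma shows that each $c_k$, $1\le k\le K$, is a critical value of $\cI$. Let $v_k$ be a critical point at this level. Testing with $v_k^-$ gives $v_k\ge0$. Hence $u_k=u_0+v_k$ is a weak solution of $(P_t)$, and it is bounded by $(g2)$ and elliptic regularity. Finally, by Proposition \ref{level},
$$
|J_t(u_k)-J_t(u_0)-ke_t|=|c_k-ke_t|\le K\delta e_t\le\varepsilon e_t .\qedhere
$$
\end{proof}

Since $\varepsilon<1/3$ and $e_t>0$, the solutions $u_0,\dots,u_K$ have distinct energies. Thus $\mathcal N(t)\ge K+1$ for all large $t\in\cT$, which proves Corollary \ref{cor}.

\end{document}
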